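\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fat}{\operatorname{fat}}
\newcommand{\TV}{\operatorname{TV}}

\title[Optimal transport with convex and geodesic costs]{Exact Sample Complexity of Optimal Transport with Convex and Geodesic Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

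\begin{document}

\begin{abstract}
We determine the convergence rate of the empirical optimal transport cost for convex costs $h(x-y)$ on bounded subsets of $\R^d$, with no smoothness assumption. The worst-case error from $n$ samples has the order of the level $t$ at which the smallest of the sets
\[
\{u:\ h(v+u)+h(v-u)-2h(v)\le t\}
\]
has volume $1/n$. Up to constants and an arbitrarily small change of the domain, this holds for every strictly convex $h$ when $d\ge5$, and for every convex $h$ with a unique minimum at the origin when $d\ge9$. For $W_p^p$ over the $\ell_r$ norm, $1\le r\le2$, the exact rate is $n^{-1/D}$ with
\[
D=\max\Bigl\{\frac dp,\ \frac{d-1}{r}+\frac12\Bigr\},
\]
provided $D>2$. This is polynomially faster than the known bound whenever $r<p\wedge2$. We also prove that on every geodesic space of dimension $d\ge3$ the empirical $W_2^2$ converges at rate $n^{-2/(2d-1)}$, and that the Manhattan metric attains this rate. The proofs rest on a packing principle: a set shattered by Kantorovich potentials produces pairwise disjoint sets of approximate midpoints.
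\end{abstract}
\maketitle

\section{Introduction}

Optimal transport (OT) compares probability measures $\mu$ on $\cX$ and $\nu$ on $\cY$ through a cost $c:\cX\times\cY\to\R$. The transport cost is
\[
T_c(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi,
\]
where $\Pi(\mu,\nu)$ is the set of couplings. If $c$ is the $p$th power of a metric, then $T_c=W_p^p$. Given $n$ samples from each measure, the standard estimator of $T_c(\mu,\nu)$ is the plug-in value $T_c(\widehat\mu_n,\widehat\nu_n)$. A basic question of statistical OT is how its error depends on the cost.

The first answers concern the distance between a measure and its own empirical version. Dudley~\cite{Dudley} obtained the rate $n^{-1/d}$ for $W_1$ in dimension $d\ge3$. Fournier and Guillin~\cite{FG} treated every $W_p$ on $\R^d$, and Weed and Bach~\cite{WB} treated compact metric spaces. By the triangle inequality these bounds carry over to two different measures, and for the distance $W_p$ itself they are minimax optimal up to logarithms~\cite{NWR}. For the cost $T_c$ they can be far from sharp. Chizat et al.~\cite{Chizat} proved the rate $n^{-2/d}$ for the Euclidean $W_2^2$ when $d\ge5$, using Bronshtein's entropy bound for convex functions~\cite{Bronshtein}. Manole and Niles-Weed~\cite{MNW} then studied general convex costs $c(x,y)=h(x-y)$. They proved the upper bound $n^{-\alpha/d}$ when $h$ is of H\"older class $C^\alpha$, $\alpha\le2$ and $d\ge5$. Hundrieser, Staudt and Munk~\cite{HSM} extended the Lipschitz, H\"older and semiconcave bounds to more general spaces, with the dimension of the simpler marginal in place of $d$.

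These results give the rate for a class of costs. For an individual cost, the lower bound in~\cite{MNW} matches when $h$ separates from one of its tangent planes like $|u|^\alpha$ in every direction. Many common costs do not behave in this way. The squared Manhattan distance is Lipschitz and no smoother, so the upper bound is $n^{-1/d}$, but it has no point at which it is singular in all directions. The same issue arises for $\|\cdot\|_r^p$ with $r<p\wedge2$, where the H\"older bound is $n^{-r/d}$. On a general $d$-dimensional metric space, the available bound for $W_2^2$ is again the Lipschitz rate $n^{-1/d}$. To our knowledge, the true rate has remained open in each of these cases, as has the problem of identifying the feature of a convex cost that determines it.

\subsection{Main results and proof overview}
We show that the rate is determined by a volume. Let $h:\R^d\to\R$ be convex, let $c(x,y)=h(x-y)$, and let $B_R$ be the closed Euclidean ball of radius $R$. The worst-case plug-in error and the minimax risk are
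\[
\Delta_n(h,R):=\sup_{\mu,\nu}\E\bigl|T_c(\widehat\mu_n,\widehat\nu_n)-T_c(\mu,\nu)\bigr|,
\qquad
\Delta_n^*(h,R):=\inf_{\widehat T}\sup_{\mu,\nu}\E\bigl|\widehat T-T_c(\mu,\nu)\bigr|.
\]
Here $\mu,\nu$ range over probability measures on $B_R$, and $\widehat T$ over all estimators based on the two samples. Define
\begin{gather*}
S_v(u):=h(v+u)+h(v-u)-2h(v),\qquad M(v,t):=\{u\in\R^d:S_v(u)\le t\},\\
V_R(t):=\inf_{|v|\le2R}\vol\bigl(M(v,t)\cap B_1\bigr),\qquad
\eps_n(R):=\inf\{t>0:V_R(t)\ge1/n\}.
\end{gather*}

\begin{theorem}[Convex costs]\label{thm:convex}
Let $h:\R^d\to\R$ be convex and let $0<R_-<R<R_+$. The following hold for all large $n$, with constants depending on $h$, $d$ and the radii.
\begin{enumerate}
\item[(i)] Suppose that $d\ge5$ and $h$ is strictly convex, or that $d\ge9$ and $h(u)>h(0)$ for all $u\ne0$. Then
\[
\eps_n(R_-)\lesssim\Delta_n(h,R)\lesssim\eps_n(R_+),
\qquad
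\Delta_n^*(h,R)\gtrsim\frac{\eps_n(R_-)}{\log n}.
\]
\item[(ii)] Suppose only that $h$ is not constant on $B_R$, and set
$\tau_n(R):=\sup_{0<t\le1}t\min\{1,(nV_R(t))^{-1/2}\}$. Then
\[
\tau_n(R_-)\lesssim\Delta_n(h,R)\lesssim\tau_n(R)\log n .
\]
\end{enumerate}
\end{theorem}

For powers of norms the volume can be computed, and the radii play no role. Write
\[
\psi_D(n):=n^{-1/(D\vee2)}(\log n)^{\mathbf 1_{\{D=2\}}}.
\]

\begin{theorem}[Powers of $\ell_r$ norms]\label{thm:norms}
Let $h=\|\cdot\|_r^p$ with $1\le p<\infty$ and $1\le r\le\infty$. Put $q=r\wedge2$ if $r<\infty$, put $q=1$ if $r=\infty$, and let
\begin{equation}\label{eq:D}
D=\max\Bigl\{\frac dp,\ \frac{d-1}{q}+\frac12\Bigr\}.
\end{equation}
Then, for every $R>0$ and all large $n$,
\[
n^{-1/(D\vee2)}\lesssim\Delta_n(h,R)\lesssim\psi_D(n).
\]
If $D>2$, then also $\Delta_n^*(h,R)\gtrsim n^{-1/D}/\log n$.
\end{theorem}

For $p\le r<\infty$ or $2\le r<\infty$, this is the exponent $d/(p\wedge2)$ of~\cite{MNW}. In all other cases with $p>1$, it is strictly smaller than the exponent given by H\"older regularity. For example, the rate of $W_2^2$ over the Manhattan or sup norm is exactly $n^{-2/(2d-1)}$ when $d\ge3$, and exactly $n^{-1/2}$ in the plane. The gain of half a dimension turns out to need no linear structure.

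\begin{theorem}[Geodesic spaces]\label{thm:geodesic}
Let $(\cZ,\rho)$ be a compact geodesic space of diameter one. Suppose that, for some real $d\ge1$ and $\kappa>0$, it carries a Borel probability measure $\m$ giving mass at least $\kappa s^d$ to every closed ball of radius $s\le1$. Let $p\ge1$ and $D=\max\{d/p,\,d-\frac12\}$. Then, for all $n\ge2$ and all probability measures $\mu,\nu$ on $\cZ$,
\[
\E\bigl|W_p^p(\widehat\mu_n,\widehat\nu_n)-W_p^p(\mu,\nu)\bigr|\lesssim_{p,d,\kappa}\psi_D(n).
\]
For every integer $d$, the exponent is attained by a ball of $\R^d$ with the Manhattan metric.
\end{theorem}

We now outline the proofs. By duality, the plug-in error is bounded by empirical processes indexed by Kantorovich potentials. Rather than estimating the smoothness of the potentials, we bound their fat-shattering dimension. Suppose that they shatter $x_1,\dots,x_k$ with margin $t$. Then each $x_i$ has a partner $y_i$ such that exchanging any two partners costs at least $2t$. If two pairs had a common approximate midpoint, they could exchange partners there at a smaller cost. Their sets of approximate midpoints are therefore disjoint, and a volume comparison bounds $k$ (Proposition~\ref{prop:packing}). For a convex cost, these sets are rescaled copies of the sets $M(v,t)$. In a geodesic space, when $p=2$, they contain tubes of length about $\sqrt t$ and radius about $t$. Such a tube has measure at least of order $t^{d-1/2}$.

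A theorem of Rudelson and Vershynin~\cite{RV} converts shattering bounds into entropy bounds without a logarithmic loss, provided the bounds decay polynomially. We prove that this decay is automatic under the assumptions of Theorem~\ref{thm:convex}(i): near a small set $M(v,t)$ there are much smaller ones at lower levels (Lemma~\ref{lem:decay}). Dudley's integral is then dominated by the single scale $\eps_n$.

The lower bounds compare a measure with its translate, as in~\cite{MNW}. We pack pairs of points at the scale of an extremal set $M(v,t)$ and recenter the cost by functions of one variable. The transport cost then becomes an affine term plus a multiple of a total variation distance.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts we use about duality and shattering. Section~\ref{sec:packing} proves the packing principle, and Section~\ref{sec:geometry} studies the sets $M(v,t)$. The three theorems are proved in Section~\ref{sec:proofs}. Proofs of the supporting lemmas are in Appendices~\ref{app:prelim}--\ref{app:geometry}.

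\subsection{Notation}
The measures $\widehat\mu_n$ and $\widehat\nu_n$ are the empirical measures of two independent i.i.d.\ samples of size $n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_r$ for the $\ell_r$ norm and $\vol$ for Lebesgue measure. For probability vectors, $\TV(P,Q)=\frac12\|P-Q\|_1$. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants may depend on the cost, the dimension and the domains, but not on $n$, on the measures, or on the levels $s,t$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on optimal transport}
Let $\cX,\cY$ be compact metric spaces and let $c$ be continuous with $|c|\le L$. For $g\in C(\cY)$ put $g^c(x)=\min_y\{c(x,y)-g(y)\}$, and define $f^c$ for $f\in C(\cX)$ symmetrically. Let
\[
\cF_c:=\{g^c:\ g\in C(\cY),\ \|g^c\|_\infty\le2L\},\qquad
\cG_c:=\{f^c:\ f\in C(\cX),\ \|f^c\|_\infty\le2L\}.
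\]
Both classes are equicontinuous, so the suprema below are measurable. By Kantorovich duality~\cite[Theorem~5.10]{Villani}, $T_c(\mu,\nu)$ is the maximum of $\int f\,d\mu+\int g\,d\nu$ over pairs with $f=g^c$ and $g=f^c$. The normalization $\max f=0$ gives $|g|\le L$ and $|f|\le2L$. Hence, as in~\cite{Chizat,HSM},
\begin{equation}\label{eq:dual}
\bigl|T_c(\widehat\mu_n,\widehat\nu_n)-T_c(\mu,\nu)\bigr|
\le\sup_{f\in\cF_c}\Bigl|\int f\,d(\widehat\mu_n-\mu)\Bigr|
+\sup_{g\in\cG_c}\Bigl|\int g\,d(\widehat\nu_n-\nu)\Bigr|.
\end{equation}

\subsection{Fat-shattering dimension}
A class $\cF$ is said to \emph{$t$-shatter} the points $x_1,\dots,x_k$ if there are levels $a_1,\dots,a_k$ with the following property. For each $I\subset\{1,\dots,k\}$, some $f\in\cF$ satisfies $f(x_i)\le a_i$ for $i\in I$ and $f(x_i)\ge a_i+t$ for $i\notin I$. Let $\fat(\cF,t)$ be the largest such $k$. Let $H(\cF,t)$ be the logarithm of the largest size of a $t$-separated subset of $\cF$ in $L^2(Q)$, maximized over finitely supported probability measures $Q$.

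\begin{theorem}[Rudelson--Vershynin {\cite[Theorem~1.3]{RV}}]\label{thm:RV}
Suppose that, for some $a>1$, we have $\fat(\cF,at)\le\frac12\fat(\cF,t)$ for all $t>0$. Then $H(\cF,t)\le C_a\fat(\cF,c_0t)$ for all $t>0$, where $c_0>0$ is absolute and $C_a$ depends only on $a$.
\end{theorem}

Put $\fat_c(t):=\fat(\cF_c,t)\vee\fat(\cG_c,t)$. We use Theorem~\ref{thm:RV} in the following form.

\begin{lemma}\label{lem:chain}
Let $A,D>0$ and $n\ge 2$, and suppose that $\min\{n,\fat_c(t)\}\le At^{-D}$ for $0<t\le4L$. Then, for all $\mu,\nu$ and all $0<\delta\le4L$,
\[
\E\bigl|T_c(\widehat\mu_n,\widehat\nu_n)-T_c(\mu,\nu)\bigr|
\lesssim_D\ \delta+\frac L{\sqrt n}+\sqrt{\frac An}\int_\delta^{4L}t^{-D/2}\,dt .
\]
In particular, the error is $\lesssim_{A,D,L}\psi_D(n)$. If $D>2$, it is $\lesssim_D(A/n)^{1/D}+L/\sqrt n$.
\end{lemma}

The proof is in Appendix~\ref{app:prelim}.

\section{Packing of approximate midpoints}\label{sec:packing}

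Let $(\cZ,\m)$ be a finite measure space. Let $c_1:\cX\times\cZ\to\R$ and $c_2:\cZ\times\cY\to\R$ be measurable in $z$ and satisfy
\begin{equation}\label{eq:factor}
c(x,y)\le c_1(x,z)+c_2(z,y)\qquad\text{for all }x,y,z.
\end{equation}
The set of \emph{$t$-approximate midpoints} of $x$ and $y$ is
\[
Z_t(x,y):=\{z\in\cZ:\ c_1(x,z)+c_2(z,y)\le c(x,y)+t\}.
\]

\begin{proposition}[Packing principle]\label{prop:packing}
For every $t>0$,
\[
\fat_c(t)\le\frac{\m(\cZ)}{\inf_{x,y}\m\bigl(Z_{t/2}(x,y)\bigr)} .
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\cF_c$. Let $x_1,\dots,x_k$ be $t$-shattered with levels $a_i$. For each $i$, choose $f_i=g_i^c\in\cF_c$ with $f_i(x_i)\le a_i$ and $f_i(x_j)\ge a_j+t$ for all $j\ne i$. Let $y_i$ attain the minimum that defines $f_i(x_i)$. Then, for $j\ne i$,
\[
c(x_j,y_i)-c(x_i,y_i)\ge f_i(x_j)-f_i(x_i)\ge a_j-a_i+t .
\]
Adding the same inequality with $i$ and $j$ exchanged gives
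\begin{equation}\label{eq:swap}
c(x_j,y_i)+c(x_i,y_j)\ge c(x_i,y_i)+c(x_j,y_j)+2t .
\end{equation}
Suppose that $z\in Z_{t/2}(x_i,y_i)\cap Z_{t/2}(x_j,y_j)$. By \eqref{eq:factor}, the left side of \eqref{eq:swap} is at most
\[
c_1(x_j,z)+c_2(z,y_i)+c_1(x_i,z)+c_2(z,y_j)\le c(x_i,y_i)+c(x_j,y_j)+t,
\]
a contradiction. So the $k$ sets $Z_{t/2}(x_i,y_i)$ are pairwise disjoint.
\end{proof}

Exchanging partners at a common point is the argument behind the Monge--Mather shortening principle~\cite[Chapter~8]{Villani}. No condition is imposed on the shapes of the midpoint sets, which may vary arbitrarily from one pair to another.

\subsection{Specialization to convex costs}
Let $\cX=\cY=B_R$ and $c(x,y)=h(x-y)$ with $h$ convex.

\begin{corollary}\label{cor:convex}
For every $t>0$, we have $\fat_c(t)\le\vol(B_{2R+1})/V_R(t)$.
\end{corollary}

\begin{proof}
Take $\cZ=B_{R+1/2}$ with Lebesgue measure, $c_1(x,z)=\frac12h(2(x-z))$ and $c_2(z,y)=\frac12h(2(z-y))$. Convexity gives \eqref{eq:factor}. For $z=\frac12(x+y-u)$, we have $c_1(x,z)+c_2(z,y)-c(x,y)=\frac12S_{x-y}(u)$. Hence $Z_{t/2}(x,y)$ contains a translate of $\frac12(M(x-y,t)\cap B_1)$, and Proposition~\ref{prop:packing} applies.
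\end{proof}

\subsection{Specialization to geodesic spaces}
For $\cX=\cY=\cZ$ and $c=\rho^p$, inequality \eqref{eq:factor} holds with $c_1=c_2=2^{p-1}\rho^p$.

\begin{lemma}\label{lem:tube}
Under the assumptions of Theorem~\ref{thm:geodesic}, we have $\m(Z_t(x,y))\gtrsim_{p,d,\kappa}t^D$ for all $x,y\in\cZ$ and $0<t\le1$.
\end{lemma}

The proof is in Appendix~\ref{app:tube}.

\section{Geometry of the sets $M(v,t)$}\label{sec:geometry}

The function $S_v$ is convex and even, and $S_v(0)=0$. Thus $M(v,t)$ is closed, convex and symmetric, and $M(v,\lambda t)\subset\lambda M(v,t)$ for $\lambda\ge1$. It follows that
\[
V_R(t)\le V_R(\lambda t)\le\lambda^dV_R(t)\qquad(\lambda\ge1),
\]
so $V_R$ is continuous. Since $h$ is locally Lipschitz, $M(v,t)$ contains a ball of radius $\gtrsim t$, uniformly in $|v|\le2R$ and $t\le1$. Therefore $V_R(t)\gtrsim t^d$ for $t\le1$, and $\eps_n(R)\lesssim n^{-1/d}$ for large $n$. For such $n$, continuity gives $V_R(\eps_n(R))=1/n$ whenever $\eps_n(R)>0$.

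The sets $M(v,t)$ are analogues of Macbeath regions~\cite{ELR} for the epigraph of $h$. They control only the sum $h(v+u)+h(v-u)$. The next lemma shows that, after a linear correction, each term is controlled separately. It is a variant of the construction of centered sections in~\cite{Caffarelli}.

\begin{lemma}[Linear correction]\label{lem:tilt}
Let $U\subset\R^d$ be compact and disjoint from $(d+2)M(v,t)$. Then there is $\xi\in\R^d$ such that the convex function
\[
G(u):=h(v+u)-h(v)-\langle\xi,u\rangle
\]
satisfies $G\ge t$ on $U$.
\end{lemma}

This lemma is used in the lower bounds. It also yields the polynomial decay needed for the upper bound.

\begin{lemma}[Automatic decay]\label{lem:decay}
Assume the hypotheses of Theorem~\ref{thm:convex}(i), and let $0<R<R_+$. Then $V_R(t)\lesssim t^{d/2}$ for $t\le1$, so that $\eps_n(R)\gtrsim n^{-2/d}$. Moreover, there is $t_0>0$ such that
\begin{equation}\label{eq:decay}
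V_{R_+}(s)\lesssim(s/t)^{5/2}\,V_R(t)\qquad\text{for }0<s\le t\le t_0 .
\end{equation}
\end{lemma}

The two lemmas are proved in Appendices~\ref{app:tilt} and~\ref{app:decay}.

\subsection{Powers of norms}
A norm on $\R^d$ is \emph{$q$-smooth}, where $1\le q\le2$, if for some $K$
\[
\|v+u\|+\|v-u\|\le2+K\|u\|^q\qquad\text{whenever }\|v\|=1\text{ and }\|u\|\le1 .
\]
Every norm is $1$-smooth. For $1<r<\infty$, the $\ell_r$ norm is $(r\wedge2)$-smooth~\cite[Section~1.e]{LT}.

\begin{lemma}\label{lem:norms}
Let $h=\|\cdot\|^p$ for a $q$-smooth norm, and let $D$ be given by \eqref{eq:D}. Then $V_R(t)\gtrsim t^D$ for every $R>0$ and $0<t\le1$. For the $\ell_r$ norm, with $q$ as in Theorem~\ref{thm:norms}, we have $V_R(t)\asymp t^D$.
\end{lemma}

The proof is in Appendix~\ref{app:norms}.

\subsection{Further remarks}

\begin{remark}[A fixed pair of measures]
The measures in our general lower bound depend on $n$. For the Manhattan $W_2^2$, a single pair suffices. Let $\nu$ be uniform on $[0,1]^d$ and let $\mu$ be its translate by $2e_d$. For $z=(z',z_d)\in[-1,1]^d$,
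\[
\|2e_d+z\|_1^2\ge4+4z_d+\bigl(z_d^2+2\|z'\|_1\bigr).
\]
The linear term has mean zero. The set on which the bracket is at most $t$ has volume $\asymp t^{d-1/2}$. So $n$ translates of it cover less than half of the cube when $t$ is a small multiple of $n^{-2/(2d-1)}$. Since $W_2^2(\mu,\nu)=4$, the bias is $\gtrsim n^{-2/(2d-1)}$.
\end{remark}

\begin{remark}[The hypotheses of Theorem~\ref{thm:geodesic}]
The measure $\m$ is auxiliary and unrelated to $\mu$ and $\nu$. It exists for every $d$ larger than the upper Minkowski dimension of $\cZ$: take a geometrically weighted sum of the uniform measures on minimal $2^{-k}$-nets. The geodesic assumption cannot be dropped. On $\{0,1\}\times[0,1]^d$ with the $\ell_1$ metric, the cost between the two layers is at least $1+p\|x-y\|_1$. The uniform measures on the two layers therefore have bias $\gtrsim n^{-1/d}$ for every $p$.
\end{remark}

\begin{remark}[What is not settled]
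We do not decide whether the logarithms in Theorem~\ref{thm:convex}(ii) and in the critical case $D=2$ are needed. A factor $\log n$ also remains between the plug-in rate and the minimax lower bound. Measures with unbounded support are not treated.
\end{remark}

\section{Proofs of Theorems \ref{thm:convex}--\ref{thm:geodesic}}\label{sec:proofs}

\subsection{Proof of the upper bounds}
In each case we verify the hypothesis of Lemma~\ref{lem:chain}. Since $\fat_c$ is nonincreasing, a bound $\fat_c(t)\le At^{-D}$ at a fixed level $t=t_0$ extends to $t_0\le t\le4L$ at the price of a constant factor.

\subsubsection*{Step 1: Theorem~\ref{thm:convex}(i)}
Let $\eps=\eps_n(R_+)$. For large $n$, we have $n^{-2/d}\lesssim\eps\le t_0$ and $V_{R_+}(\eps)=1/n$. Corollary~\ref{cor:convex} and \eqref{eq:decay} give
\[
\fat_c(t)\lesssim\frac1{V_R(t)}\lesssim\frac{(\eps/t)^{5/2}}{V_{R_+}(\eps)}=n(\eps/t)^{5/2}\qquad(\eps\le t\le t_0).
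\]
For $t<\eps$, we have $n\le n(\eps/t)^{5/2}$. So Lemma~\ref{lem:chain} applies with $D=5/2$ and $A\asymp n\eps^{5/2}$. It gives $\Delta_n(h,R)\lesssim\eps+n^{-1/2}\lesssim\eps$.

\subsubsection*{Step 2: Theorem~\ref{thm:convex}(ii)}
Let $\tau=\tau_n(R)$. Taking $t=1$ in its definition shows that $\tau\gtrsim n^{-1/2}$. The bound $V_R(t)\gtrsim t^d$ shows that $\tau\to0$. For $\tau<t\le1$, the definition of $\tau$ gives $1/V_R(t)\le n\tau^2/t^2$. For $t\le\tau$, we have $n\le n\tau^2/t^2$. Lemma~\ref{lem:chain} with $D=2$, $A\asymp n\tau^2$ and $\delta=\tau$ gives $\Delta_n(h,R)\lesssim\tau\log n$.

\subsubsection*{Step 3: Theorems~\ref{thm:norms} and~\ref{thm:geodesic}}
For norms, Corollary~\ref{cor:convex} and Lemma~\ref{lem:norms} give $\fat_c(t)\lesssim t^{-D}$. For geodesic spaces, Proposition~\ref{prop:packing} and Lemma~\ref{lem:tube} give the same bound. Lemma~\ref{lem:chain} then yields the rate $\psi_D(n)$. The argument for norms applies to every $q$-smooth norm.

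\subsection{Proof of the lower bounds}
Let $h$ be convex, let $R_-<R$, and put $\eta=\frac12\min\{1,R-R_-\}$. In Steps 1--4 we fix $t>0$ such that
\begin{equation}\label{eq:small}
2V_{R_-}(t)<\vol(B_\eta).
\end{equation}

\subsubsection*{Step 1: A configuration of pairs}
Choose $v$ with $|v|\le2R_-$ such that $M=M(v,t)$ satisfies $\vol(M\cap B_1)\le2V_{R_-}(t)$. By \eqref{eq:small}, $M$ does not contain $B_\eta$. Hence there is $b\in B_\eta$ with $S_v(b)=t$.

Let $x_1,\dots,x_m\in B_\eta$ be a maximal family such that $x_i-x_j\notin2(d+2)M$ for $i\ne j$. By maximality, the sets $x_i+2(d+2)(M\cap B_1)$ cover $B_\eta$. Therefore
\begin{equation}\label{eq:m}
m\gtrsim1/V_{R_-}(t).
\end{equation}
Let $I=\{1,\dots,m\}\times\{-1,1\}$ and $z_{i\sigma}=x_i+\sigma b/2$. These $2m$ points are distinct, because $b\in M\setminus\{0\}$. For a probability vector $P$ on $I$, let $\mu_P$ put mass $P(i,\sigma)$ at $z_{i\sigma}+v/2$. Let $P_0$ be the uniform vector, and let $\nu$ be uniform on the points $z_{i\sigma}-v/2$. All these measures are supported in $B_R$.

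\subsubsection*{Step 2: Recentering the cost}
Adding functions of one marginal changes $T_c$ only by their integrals. This device is used in~\cite{LOW} to make nonsmooth costs concave. Here we use it to make the cost vanish on the diagonal and be large off it.

Apply Lemma~\ref{lem:tilt} to $U=\{(x_i-x_j)/2:i\ne j\}$ to obtain $\xi$ and $G$. Since $G(b)+G(-b)=t$, we can write $G(\pm b)=t/2\pm\gamma$. Define
\[
\widetilde c(i\sigma,j\sigma'):=G(z_{i\sigma}-z_{j\sigma'})-\gamma\,\frac{\sigma-\sigma'}2,
\qquad
\varphi(i\sigma):=\langle\xi,z_{i\sigma}\rangle+\frac{\gamma\sigma}2 .
\]
The cost of moving $z_{i\sigma}+v/2$ to $z_{j\sigma'}-v/2$ equals
\[
h(v)+\varphi(i\sigma)-\varphi(j\sigma')+\widetilde c(i\sigma,j\sigma').
\]
The function $\widetilde c$ vanishes on the diagonal, and it equals $t/2$ when $i=j$ and $\sigma\ne\sigma'$. Now let $i\ne j$ and $u=x_i-x_j$. By convexity and $G(0)=0$,
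\[
G(u)\ge2G(u/2)\ge2t,\qquad
G(u+\sigma b)\ge2G(u/2)-G(-\sigma b)\ge\tfrac32t+\gamma\sigma .
\]
Thus $\widetilde c\ge3t/2$ whenever $i\ne j$. Every coupling of $P$ and $P_0$ puts mass at least $\TV(P,P_0)$ off the diagonal. Consequently,
\begin{equation}\label{eq:tv}
T_c(\mu_P,\nu)\ge h(v)+\sum_I\varphi\cdot(P-P_0)+\frac t2\TV(P,P_0).
\end{equation}
Equality holds if $P$ gives mass $1/m$ to every pair, since the excess mass can then be moved within the pairs.

\subsubsection*{Step 3: The plug-in estimator}
Take $\mu=\mu_{P_0}$, so that $T_c(\mu,\nu)=h(v)$. Write $\widehat\mu_n=\mu_{\widehat P}$. The functional $T_c$ is convex in its second argument, so Jensen's inequality and \eqref{eq:tv} give
\[
\E T_c(\widehat\mu_n,\widehat\nu_n)-T_c(\mu,\nu)\ge\E T_c(\widehat\mu_n,\nu)-h(v)\ge\frac t2\,\E\TV(\widehat P,P_0).
\]
The last expectation equals $(m/n)\E|X|$, where $X$ is a centered binomial variable with parameters $n$ and $1/(2m)$. Its variance $s^2$ is at least $n/(4m)$, and $\E X^4\le3s^4+s^2$. By H\"older's inequality,
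\[
\E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge\frac12\min\{s,s^2\}.
\]
Together with \eqref{eq:m}, this proves
\begin{equation}\label{eq:lower}
\Delta_n(h,R)\gtrsim t\min\bigl\{1,(nV_{R_-}(t))^{-1/2}\bigr\}.
\end{equation}

\subsubsection*{Step 4: Arbitrary estimators}
Suppose that $n$ is large and that $t=\eps_n(R_-)\ge n^{-1/2}\log^2n$. Then $V_{R_-}(t)=1/n$, so \eqref{eq:small} holds. By \eqref{eq:m}, we may discard pairs so that $m=\lceil a_0n\rceil$ for a constant $a_0\in(0,1]$. For $\theta\in[-1,1]^m$, let $P_\theta(i,\sigma)=(1+\sigma\theta_i)/(2m)$. The equality case of \eqref{eq:tv} gives
\[
T(\theta):=T_c(\mu_{P_\theta},\nu)=h(v)+\frac1m\sum_{i=1}^m\Bigl(\frac\beta2\theta_i+\frac t4|\theta_i|\Bigr),
\]
where $\beta=\langle\xi,b\rangle+\gamma=\frac12(h(v+b)-h(v-b))$ is bounded.

We use moment matching. For every even $k$, there are symmetric probability measures $\pi_0,\pi_1$ on $[-1,1]$ with the same moments up to order $k$ and with $\int|x|\,d(\pi_1-\pi_0)(x)\gtrsim1/k$. This is \cite[Lemma~1]{CaiLow}, combined with Bernstein's estimate for polynomial approximation of $|x|$. Take $k=2\lceil\log n\rceil$ and put the prior $\pi_a^{\otimes m}$ on $\theta$, for $a=0,1$. The prior means $T_a$ of $T(\theta)$ satisfy $T_1-T_0\gtrsim t/k$. Under either prior, $\E|T(\theta)-T_a|\lesssim n^{-1/2}$.

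The law of the second sample does not depend on $\theta$. In the first sample, the pair indices are uniform and independent of $\theta$. Given these indices, the likelihood of the signs is a product over $i$ of polynomials in $\theta_i$. The degree of the $i$th factor is at most the number $N_i$ of observations in pair $i$. So the two marginal laws of the data agree on the event $\{\max_iN_i\le k\}$. The complement has probability at most
\[
m\binom n{k+1}m^{-(k+1)}\le\frac{m\,a_0^{-(k+1)}}{(k+1)!}=o(1).
\]
Hence every estimator satisfies $\E_0|\widehat T-T_0|+\E_1|\widehat T-T_1|\ge(1-o(1))(T_1-T_0)$. Since $n^{-1/2}=o(t/k)$, we conclude that
\begin{equation}\label{eq:minimax}
\Delta_n^*(h,R)\gtrsim\eps_n(R_-)/\log n .
\end{equation}

\subsubsection*{Step 5: Conclusion}
Suppose that $h(x)\ne h(x')$ for some $x,x'\in B_R$. Taking $\mu=\frac12(\delta_x+\delta_{x'})$ and $\nu=\delta_0$ shows that
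\begin{equation}\label{eq:param}
\Delta_n(h,R)\gtrsim n^{-1/2}.
\end{equation}

For Theorem~\ref{thm:convex}(i), apply \eqref{eq:lower} and \eqref{eq:minimax} with $t=\eps_n(R_-)$. This level is $\gtrsim n^{-2/5}$ by Lemma~\ref{lem:decay}.

For Theorem~\ref{thm:convex}(ii), let $0<t\le1$. If \eqref{eq:small} holds, use \eqref{eq:lower}. If it fails, the right side of \eqref{eq:lower} is $\lesssim n^{-1/2}$, and we use \eqref{eq:param}.

For Theorem~\ref{thm:norms}, Lemma~\ref{lem:norms} gives $\eps_n(R/2)\asymp n^{-1/D}$. Use \eqref{eq:lower} and \eqref{eq:minimax} if $D>2$, and \eqref{eq:param} if $D\le2$.

Finally, $B_R$ with the Manhattan metric and normalized Lebesgue measure satisfies the assumptions of Theorem~\ref{thm:geodesic} after rescaling. The case $r=1$ of Theorem~\ref{thm:norms} therefore proves the last assertion of that theorem. \qed

\begin{thebibliography}{99}

\bibitem{Bronshtein}
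E.~M. Bronshtein, $\varepsilon$-entropy of convex sets and functions, \emph{Siberian Math. J.} 17 (1976), 393--398.

\bibitem{Caffarelli}
L.~A. Caffarelli, Boundary regularity of maps with convex potentials II, \emph{Ann. of Math.} 144 (1996), 453--496.

\bibitem{CaiLow}
T.~T. Cai and M.~G. Low, Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional, \emph{Ann. Statist.} 39 (2011), 1012--1041.

\bibitem{Chizat}
L.~Chizat, P.~Roussillon, F.~L\'eger, F.-X. Vialard and G.~Peyr\'e, Faster Wasserstein distance estimation with the Sinkhorn divergence, \emph{Adv. Neural Inf. Process. Syst.} 33 (2020).

\bibitem{Dudley}
R.~M. Dudley, The speed of mean Glivenko--Cantelli convergence, \emph{Ann. Math. Statist.} 40 (1969), 40--50.

\bibitem{ELR}
G.~Ewald, D.~G. Larman and C.~A. Rogers, The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space, \emph{Mathematika} 17 (1970), 1--20.

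\bibitem{FG}
N.~Fournier and A.~Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{HSM}
S.~Hundrieser, T.~Staudt and A.~Munk, Empirical optimal transport between different measures adapts to lower complexity, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2202.10434.

\bibitem{LOW}
P.~K. Leung, R.~Okada and S.~L.-H. Wong, Sample complexity for the 2-Gromov--Wasserstein distance, arXiv preprint, 2026.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{vLB}
U.~von Luxburg and O.~Bousquet, Distance-based classification with Lipschitz functions, \emph{J. Mach. Learn. Res.} 5 (2004), 669--695.

\bibitem{MNW}
T.~Manole and J.~Niles-Weed, Sharp convergence rates for empirical optimal transport with smooth costs, \emph{Ann. Appl. Probab.} 34 (2024). arXiv:2106.13181.

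\bibitem{NWR}
J.~Niles-Weed and P.~Rigollet, Estimation of Wasserstein distances in the spiked transport model, \emph{Bernoulli} 28 (2022), 2663--2688.

\bibitem{RV}
M.~Rudelson and R.~Vershynin, Combinatorics of random processes and sections of convex bodies, \emph{Ann. of Math.} 164 (2006), 603--648.

\bibitem{Villani}
C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{WB}
J.~Weed and F.~Bach, Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance, \emph{Bernoulli} 25 (2019), 2620--2648.

\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma \ref{lem:chain}}
Let $\cF$ be the restriction of $\cF_c$ or $\cG_c$ to a set $\Omega$ of at most $n$ points. Its members are bounded by $2L$, so $\fat(\cF,t)=0$ for $t>4L$. Hence
\[
\fat(\cF,t)\le w(t):=\lfloor At^{-D}\rfloor\qquad\text{for all }t>0.
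\]
We enlarge $\cF$ so that Theorem~\ref{thm:RV} applies. Let $\cF'$ consist of the functions on the disjoint union $\Omega\sqcup\{1,2,\dots\}$ whose restriction to $\Omega$ lies in $\cF$ and whose value at each integer $j$ lies in $[0,(A/j)^{1/D}]$. Then $\fat(\cF',t)=\fat(\cF,t)+w(t)$, which lies between $w(t)$ and $2w(t)$. With $a=4^{1/D}$,
\[
\fat(\cF',at)\le2w(at)\le\tfrac12w(t)\le\tfrac12\fat(\cF',t).
\]
Theorem~\ref{thm:RV} now gives $H(\cF,t)\le H(\cF',t)\lesssim_DAt^{-D}$.

Apply this with $\Omega$ equal to the set of sample points. Symmetrization and Dudley's entropy integral \cite[Theorem~16]{vLB} bound the expectation of each supremum in \eqref{eq:dual} by the stated expression. For the last two claims, let $\delta\downarrow0$ if $D<2$, and take $\delta=\min\{4L,(A/n)^{1/D}\}$ if $D\ge2$. \qed

\section{Proofs for Section \ref{sec:packing}}\label{app:tube}

We use the following consequence of Taylor's formula, here and in Appendix~\ref{app:norms}. If $s>0$ and $|a-s|\le s/2$, then
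\begin{equation}\label{eq:taylor}
a^p\le s^p+ps^{p-1}(a-s)+C_ps^{p-2}(a-s)^2 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:tube}}
Let $s=\rho(x,y)$. For $z\in\cZ$, put $a=2\rho(x,z)$ and $b=2\rho(z,y)$. Then $z\in Z_t(x,y)$ exactly when $a^p+b^p-2s^p\le2t$.

If $s\le t^{1/p}/4$, then $Z_t(x,y)$ contains the ball of radius $t^{1/p}/4$ about $x$. This ball has mass $\gtrsim t^{d/p}\ge t^D$.

Otherwise, $\lambda:=t/s^p<4^p$. Let $\delta=a_1s\lambda$ and $\ell=a_1s\lambda^{1/2}$, where $a_1>0$ is small and depends only on $p$. Let $\Gamma$ be the subsegment of a geodesic from $x$ to $y$ that has length $2\ell$ and is centered at the midpoint. If $z$ is within distance $\delta$ of $\Gamma$, then
\[
a+b\le2s+4\delta,\qquad|a-s|\vee|b-s|\le2(\ell+\delta)\le s/2 .
\]
By \eqref{eq:taylor},
\[
a^p+b^p-2s^p\le4ps^{p-1}\delta+8C_ps^{p-2}(\ell+\delta)^2\le2t
\]
when $a_1$ is small enough. So $Z_t(x,y)$ contains the $\delta$-neighborhood of $\Gamma$. Points spaced $3\delta$ apart along $\Gamma$ are the centers of at least $2\ell/(3\delta)$ disjoint balls of radius $\delta$. Therefore
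\[
\m(Z_t(x,y))\gtrsim\ell\,\delta^{d-1}\asymp s^d(t/s^p)^{d-1/2}.
\]
The right side is monotone in $s$. At the endpoints $s=t^{1/p}/4$ and $s=1$, it is of order $t^{d/p}$ and $t^{d-1/2}$, respectively. Hence it is $\gtrsim t^D$. \qed

\section{Proofs for Section \ref{sec:geometry}}\label{app:geometry}

\subsection{Proof of Lemma \ref{lem:tilt}}\label{app:tilt}
Let $G_0(u)=h(v+u)-h(v)$, and let $\mathcal C\subset\R^{d+1}$ be the convex hull of $\{(u,G_0(u)):u\in U\}$. This set is compact. We claim that it misses the ray $\{0\}\times(-\infty,t]$.

If not, Carath\'eodory's theorem gives $u_1,\dots,u_{d+2}\in U$ and convex weights $\lambda_i$ with
\[
\sum_i\lambda_iu_i=0,\qquad\sum_i\lambda_iG_0(u_i)\le t .
\]
We may assume that $\lambda_1\ge1/(d+2)$. Since $G_0$ is convex and $G_0(0)=0$,
\[
S_v(\lambda_1u_1)=G_0(\lambda_1u_1)+G_0\Bigl(\sum_{i\ge2}\lambda_iu_i\Bigr)\le\sum_i\lambda_iG_0(u_i)\le t .
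\]
Thus $u_1\in(d+2)M(v,t)$, contrary to the assumption.

By strict separation, there are $\zeta\in\R^d$ and $\alpha\in\R$ such that $\langle\zeta,u\rangle+\alpha G_0(u)>\alpha s$ for all $u\in U$ and $s\le t$. Letting $s\to-\infty$ shows that $\alpha\ge0$. If $\alpha>0$, take $\xi=-\zeta/\alpha$. If $\alpha=0$, then $\langle\zeta,\cdot\rangle$ is positive on the compact set $U$, and we take $\xi$ to be a large multiple of $-\zeta$. \qed

\subsection{Proof of Lemma \ref{lem:decay}}\label{app:decay}
Put $\omega=d+3$ and $\eta=\min\{1,R_+-R\}/\omega$. Fix $|v|\le2R$ and $t>0$, and write $M=M(v,t)$ and $K=M\cap B_1$. By John's theorem, there is a centered ellipsoid $E$ with $K\subset E\subset\sqrt d\,K$. Let $|\cdot|_E$ be its norm, and let $k$ be the number of its semi-axes shorter than $\eta$.

\emph{Step 1: Decay along the short axes.} We claim that
\begin{equation}\label{eq:short}
V_{R_+}(s)\lesssim(s/t)^{k/2}\vol(K)\qquad(0<s\le t),
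\end{equation}
with a constant depending only on $d$ and $\eta$. This is clear from $V_{R_+}(s)\le\vol(K)$ if $k=0$ or $s\ge t/2$. So assume that $k\ge1$ and $s<t/2$.

Let $W$ be the span of the short axes, and let $E_W=E\cap W\subset B_\eta$. The convex set $M\cap W$ meets $B_1$ only inside $E_W$, and $\eta<1$. Hence $M\cap W\subset E_W$. So $U=\{u\in W:|u|_E=\omega\}$ is disjoint from $(d+2)M$. Let $G$ be given by Lemma~\ref{lem:tilt}. By convexity, $G(u)\ge t|u|_E/\omega$ for all $u\in W$ with $|u|_E\ge\omega$. Consider
\[
\Phi(u):=G(u)-\frac t{4\omega^2}|u|_E^2\qquad\text{on }2\omega E_W .
\]
We have $\Phi(0)=0$, while $\Phi\ge3t/4$ where $\omega\le|u|_E\le2\omega$. So $\Phi$ attains its minimum at some $u_0\in\omega E_W$. Put $v'=v+u_0$, and note that $|v'|\le2R_+$. For $w\in\omega E_W$, the inequality $\Phi(u_0+w)+\Phi(u_0-w)\ge2\Phi(u_0)$ reads
\[
S_{v'}(w)\ge\frac t{2\omega^2}|w|_E^2 .
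\]
Since $s<t/2$, the convex set $M(v',s)\cap W$ misses $U$. It is therefore contained in $\omega E_W$, and hence in $\omega\sqrt{2s/t}\,E_W$.

By the Brunn--Minkowski inequality, the largest slice of the symmetric body $M(v',s)\cap B_1$ parallel to $W$ is the central one. The projection of this body onto $W^\perp$ lies in the unit ball. Thus
\[
\vol\bigl(M(v',s)\cap B_1\bigr)\lesssim(s/t)^{k/2}\vol_k(E_W).
\]
The remaining semi-axes of $E$ are at least $\eta$, so $\vol_k(E_W)\lesssim\vol(E)\lesssim\vol(K)$. This proves \eqref{eq:short}.

\emph{Step 2: The bound $V_R(t)\lesssim t^{d/2}$.} Under either hypothesis, $S_0(u)>0$ for $u\ne0$. So the convex sets $M(0,t)$ shrink to $\{0\}$ as $t\downarrow0$. Apply Step~1 with $v=0$, with the radii $R/2<R$, and at a fixed level small enough that $k=d$. This gives $V_R(s)\lesssim s^{d/2}$ for small $s$, and hence for all $s\le1$.

\emph{Step 3: There are at least five short axes.} For each small $t$, choose $v$ with $|v|\le2R$ and $\vol(K)\le2V_R(t)$.

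Suppose that $h$ is strictly convex. Then $S_v(u)$ has a positive minimum over $|v|\le2R$ and $|u|=\eta/(2\sqrt d)$. For smaller $t$, we have $M\subset B_{\eta/(2\sqrt d)}$, and so $k=d\ge5$.

Suppose instead that $d\ge9$. The set $K$ contains a ball of radius $\gtrsim t$, so $\vol(K)\gtrsim\vol(E)\gtrsim t^k$. By Step~2, $\vol(K)\lesssim t^{9/2}$. Hence $k\ge5$ for small $t$.

In both cases, \eqref{eq:short} gives \eqref{eq:decay}. \qed

\subsection{Proof of Lemma \ref{lem:norms}}\label{app:norms}
Write $D_0=(d-1)/q+1/2$.

\emph{Step 1: Lower bound on the volume.} Let $|v|\le2R$ and $s=\|v\|$. If $s\le t^{1/p}/4$, then $M(v,t)$ contains $\{u:\|u\|\le t^{1/p}/4\}$. So $\vol(M(v,t)\cap B_1)\gtrsim t^{d/p}$.

Otherwise, $\lambda:=t/s^p<4^p$. By \eqref{eq:taylor} and $q$-smoothness,
\[
S_v(u)\lesssim s^p(\|u\|/s)^q\quad\text{for }\|u\|\le s/2,
\qquad
S_v(\theta v)\lesssim s^p\theta^2\quad\text{for }|\theta|\le1/2 .
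\]
So the convex set $M(v,t)\cap B_1$ contains a centered ball of radius $\gtrsim s\lambda^{1/q}$ and a centered segment of length $\gtrsim s\lambda^{1/2}$. Its volume is therefore $\gtrsim s^d(t/s^p)^{D_0}$. This expression is monotone in $s$, and $t^{1/p}\lesssim s\lesssim1$. Hence the volume is $\gtrsim\min\{t^{d/p},t^{D_0}\}=t^D$.

\emph{Step 2: Upper bound for $\ell_r$.} Taking $v=0$ gives $V_R(t)\lesssim t^{d/p}$. This suffices when $p=1$, since $D_0\le d$. Now let $p>1$. By homogeneity, it is enough to find one $v$ for which $M(v,t)$ has diameter tending to zero and volume $\lesssim t^{D_0}$ as $t\downarrow0$. By convexity, it is enough to bound $S_v(u)$ from below for small $u$. We use that $(1+a)^p+(1-a)^p-2\gtrsim a^2$ for $|a|\le1/2$.

If $1\le r\le2$, take $v=e_d$ and write $u=(u',u_d)$. For small $u$,
\[
h(v\pm u)-(1\pm u_d)^p=\bigl((1\pm u_d)^r+\|u'\|_r^r\bigr)^{p/r}-(1\pm u_d)^p\gtrsim\|u'\|_r^r .
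\]
So $S_v(u)\gtrsim\|u'\|_r^r+u_d^2$, and the volume is $\lesssim t^{(d-1)/r+1/2}$.

If $2<r<\infty$, take $v=(1,\dots,1)$. The function $h$ is smooth near $v$. Up to a common positive factor, its Hessian at $v$ has eigenvalue $p-1$ along $v$ and $r-1$ on $v^\perp$. So $S_v(u)\gtrsim|u|^2$, and the volume is $\lesssim t^{d/2}$.

If $r=\infty$, take $v=(1,\dots,1)$ again. Let $\bar u$ be the mean of the coordinates of $u$, and let $\operatorname{osc}(u)=\max_iu_i-\min_iu_i$. For small $u$,
\[
\|v\pm u\|_\infty=1+\max_i(\pm u_i)\ge1\pm\bar u+\operatorname{osc}(u)/d .
\]
So $S_v(u)\gtrsim\operatorname{osc}(u)+\bar u^2$. Since $\operatorname{osc}(u)\asymp|u-\bar uv|$, the volume is $\lesssim t^{d-1/2}$. \qed

\end{document}
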